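\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\newcommand{\M}{\mathfrak M}
\newcommand{\aff}{{\mathrm{aff}}}
\newcommand{\Fr}{\mathrm{Fr}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{IT}{Isomorphism Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

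\begin{document}
\title[Internality and algebraic groups]{Internality, central automorphisms and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We extend the {\em Isomorphism Theorem} of Borel and Tits to the derived group and the central quotient of any connected algebraic group over an algebraically closed field of positive characteristic, and show that all groups and rings interpretable in such a field have the canonical base property.\end{abstract}
\maketitle

\section{Introduction}

Between simple algebraic groups over algebraically closed fields, every isomorphism of abstract groups is {\em standard}: it consists of an isomorphism of the base fields followed by a bijective morphism. This is a special case of the theorem of Borel and Tits \cite{bt}. Poizat \cite{po88} gave the model-theoretic reason, which is that the pure group interprets a field and is internal to it.

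The problem of describing abstract isomorphisms for general algebraic groups meets two obstacles. First, any homomorphism $s$ from $G$ to its centre yields an endomorphism $g\mapsto g\,s(g)$. So one can only hope to control the derived group $G'$ and the quotient $G/Z(G)$. Second, a non-zero derivation of the field $K$ yields a non-standard automorphism of the perfect group $\mathrm{SL}_2(K[\varepsilon])$, where $\varepsilon^2=0$. In characteristic $0$, Fr\'econ \cite{fr} classified the connected affine groups up to abstract isomorphism. In positive characteristic there are no derivations, and there are results for particular groups, such as those of Gibbs \cite{gi} on maximal unipotent subgroups of Chevalley groups and of Seitz \cite{se} on homomorphisms from Chevalley groups. We know of none covering all connected groups, or even all unipotent ones.

The same derivations account for the first failure of the {\em canonical base property} (CBP). This property was established by Pillay and Ziegler \cite{pz} for differential and difference fields of characteristic $0$, and named in \cite{mp}. Kowalski and Pillay \cite{kp} deduced from it that for a connected group $G$ of finite Morley rank, $G/Z(G)$ is almost internal to the strongly minimal sets. Without the CBP one still has analysability, by work of Chatzidakis \cite{zoe}. Hrushovski, Palac\'\i n and Pillay \cite{hpp} found a counterexample to the CBP interpretable in $\mathbb C$, and suggested that no theory interpretable in $\mathrm{ACF}_p$ is a counterexample when $p>0$; this is recorded as a conjecture in \cite{bj}. Loesch and Palac\'\i n \cite{lp} then showed that in characteristic $0$ there are counterexamples among pure rings and pure nilpotent groups. On the other hand, they proved the CBP for commutative unitary local rings of finite Morley rank and positive characteristic with infinite residue field.

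A way to reach internality without the CBP was developed by Palac\'\i n and Wagner \cite{pw}, following Hrushovski's Socle Lemma and \cite[Section 2]{hpp}. They assume the group to be {\em rigid}, meaning that its subgroups are, up to commensurability, defined over the algebraic closure of the base. A stabilizer then cannot vary with the parameters, only its coset can, and this allows them to descend along a normal series with almost internal quotients. Algebraic groups are seldom rigid. However, we shall see that in a pure group the particular subgroups which govern forking modulo $G/Z(G)$ are rigid in this sense. Moreover, in positive characteristic the descent can be carried out for $G/Z(G)$, with perfectness of the field taking over where rigidity fails.

Our purpose is to solve the isomorphism problem for $G'$ and $G/Z(G)$ in positive characteristic. For every connected algebraic group $G$, these two groups are almost direct products of subgroups on each of which any abstract isomorphism of $G$ with a connected algebraic group is standard (Theorem \ref{iso}). The main step is that $G/Z(G)$ is internal to the definable fields, for any connected group $G$ in a structure interpretable in $\mathrm{ACF}_p$ (Theorem \ref{internal}). We also prove the conjecture of \cite{hpp} for all groups and all rings in their pure language (Theorem \ref{cbp}). We make no claim about the conjecture for other structures.

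We refer to \cite{po87} for groups of finite Morley rank and to \cite{bo} for algebraic groups. All theories are countable of finite Morley rank, $\M$ is a large saturated model, and $\dcl$, $\acl$ and definability are taken in $\M^{eq}$. Rings need not be associative or unitary. We write $G^0$ for the model-theoretic connected component and $G^\circ$ for the Zariski one. Finally, $[g,h]=g^{-1}h^{-1}gh$, and $p$ is a prime.

\section{The canonical base property}

Let $\Sigma$ denote a family of definable sets.

\begin{definition} A definable set $X$ is {\em $\Sigma$-internal} if $X\subseteq\dcl(B,Y_1,\ldots,Y_r)$ for some finite $B$ and some $Y_i\in\Sigma$. It is {\em almost $\Sigma$-internal} if this holds with $\acl$ for $\dcl$. A type $\stp(c/b)$ is {\em almost $\Sigma$-internal} if $c\in\acl(B,Y_1,\ldots,Y_r)$ for some $B\ni b$ with $B\ind_bc$ and some $B$-definable $Y_i\in\Sigma$. {\em Analysability} is obtained by iterating almost internality.

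The theory has the {\em CBP with respect to $\Sigma$} if $\stp(\cb(b/c)/b)$ is almost $\Sigma$-internal for all $b$ and $c$. When $\Sigma$ consists of all strongly minimal sets we just say CBP.\end{definition}

\begin{fact}\label{basic}\
\begin{enumerate}
\item \cite[Appendix]{ch} Let $Y_1,\ldots,Y_r$ be definable over a small set $B$. An element fixed by all automorphisms which fix $B,Y_1,\ldots,Y_r$ pointwise lies in $\dcl(B,Y_1,\ldots,Y_r)$.
\item {\rm(Hrushovski, see \cite[Section 2]{lp})} A $\Sigma$-analysable definable group has a finite series of definable normal subgroups with $\Sigma$-internal quotients.
\item {\rm(\cite{zoe,kp}, see \cite[Section 2]{lp})} If $G$ is a connected definable group, $G/Z(G)$ is analysable in the non locally modular strongly minimal sets. If the CBP holds, it is almost internal to them.
\end{enumerate}\end{fact}

We shall prove that for a pure group the last implication can be reversed. The rigidity we need comes from the model theory of modules.

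\begin{fact}\label{modules}\cite[Chapters 2 and 3]{pr} Let $Z$ be an $\omega$-stable module over a countable ring $\Lambda$. Then $Z$ is pure-injective. In particular:
\begin{enumerate}
\item $Z$ is a direct summand of each of its elementary extensions.
\item If $b$ is an $n$-tuple in a $\Lambda$-module $B$, then $\{s(b):s\in\Hom_\Lambda(B,Z)\}$ is the set of tuples in $Z^n$ satisfying all positive primitive formulas true of $b$. By the descending chain condition it is defined by one such formula, without parameters.
\end{enumerate}\end{fact}

For the rest of this section $\M=G$ is a pure group or a pure ring. We attach to it $\emptyset$-definable subgroups $Z$ and $D$ of $G^0$, and a countable ring $\Lambda$ acting on $Z$ and on $A=G^0/D$.

If $G$ is a group, put $Z=Z(G^0)$ and $D=(G^0)'$, and let $\Lambda=\mathbb Z[G/G^0]$ act by conjugation.

If $G$ is a ring, its additive connected component $G^0$ is an ideal. Let $\ann(G^0)$ be the two-sided annihilator of $G^0$ in $G^0$. Let $Z$ be the largest ideal of $G$ contained in $\ann(G^0)$, and $D$ the ideal generated by $G^0\cdot G^0$. Then $D$ is a sum of connected definable subgroups, and so is definable. The ideal $Z$ is the intersection of the preimages in $G^0$ of $\ann(G^0)$ under all compositions of left and right multiplications. A finite subintersection suffices, so $Z$ is definable and
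\begin{equation}\label{embed}G^0/Z\ \text{ embeds definably into a power of }\ G^0/\ann(G^0).\end{equation}
Multiplication by $g\in G$ on $Z$ and on $A$ only depends on $g+G^0$. We let $\Lambda$ be the free associative unitary ring on the finitely many resulting left and right multiplications.

In both cases the action of $\Lambda$ is $\acl(\emptyset)$-definable, and the natural map $\iota:Z\to A$ is $\Lambda$-linear. When treating the two cases together we write the underlying group law of $G$ multiplicatively.

For a model $M\prec G$ let $Z_M$ and $A_M$ be the sets of $M$-points of $Z$ and $A$. Every $g\in G$ is of the form $mh$ with $m\in M$ and $h\in G^0$. The class of $h$ in $A/A_M$ only depends on $g$, and will be denoted by $\bar g$.

\begin{lemma}\label{central} For $s\in\Hom_\Lambda(A/A_M,Z)$, the map $\gamma_s:g\mapsto g\,s(\bar g)$ is an endomorphism of $G$ fixing $M$ and $G^0/Z$ pointwise. Every automorphism of $G$ fixing $M$ and $G^0/Z$ pointwise is of this form.\end{lemma}
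\begin{proof} For a group we have $\overline{gg'}=\bar g^{\,g'}+\bar g'$, whence
$$\gamma_s(gg')=gg'\,s(\bar g)^{g'}s(\bar g')=\gamma_s(g)\gamma_s(g').$$
Conversely, suppose $\gamma$ fixes $M$ and $G^0/Z$. Then $h\mapsto h^{-1}\gamma(h)$ is a homomorphism $G^0\to Z$ which commutes with conjugation by $M$ and is trivial on $M\cap G^0$. It induces $s$ with $\gamma=\gamma_s$.

For a ring, $\gamma_s$ is additive and $\overline{g\cdot g'}=g\cdot\bar g'+\bar g\cdot g'$. Since $Z\cdot Z=0$, it is also multiplicative. Conversely, $h\mapsto\gamma(h)-h$ is an additive map $G^0\to Z$. It commutes with multiplication by $M$ and vanishes on $M\cap G^0$ and on $G^0\cdot G^0$. As $G=M+G^0$, its kernel is an ideal, and therefore contains $D$.\end{proof}

The next proof follows the pattern of \cite[Theorem 2.1]{hpp} and \cite[Section 4]{pw}: a subgroup which does not depend on the parameters has a coset in which the given tuple is generic.

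\begin{proposition}\label{coset} Let $M\prec G$ be small and $a\in G^n$. There is $e\in\acl(a)\cap\dcl(M,G^0/Z)$ with $a\ind_eM$.\end{proposition}
\begin{proof} Put
$$E=\{s(\bar a):s\in\Hom_\Lambda(A/A_M,Z)\}\le Z^n.$$
By Fact \ref{modules}(2), the group $E$ is definable over $\acl(\emptyset)$. So the canonical parameter $e$ of the coset $aE$ lies in $\acl(a)$. By Lemma \ref{central}, an automorphism fixing $M$ and $G^0/Z$ pointwise maps $a$ into $aE$, and thus fixes $e$. Hence $e\in\dcl(M,G^0/Z)$ by Fact \ref{basic}(1).

Take a small model $N$ containing $M$ and $a$. View $Z\oplus A$ as a module over the countable ring generated by $\Lambda$, $\iota$ and the two projections. It is $\omega$-stable, with elementary submodule $Z_N\oplus A_N$. By Fact \ref{modules}(1) there are $\Lambda$-linear retractions $\rho:Z\to Z_N$ and $\rho':A\to A_N$ with $\rho'\iota=\iota\rho$. Note that $\rho'$ induces an endomorphism of $A/A_M$ fixing $\bar a$.

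Let $z=s(\bar a)$ be generic in $E$ over $N$, and put $s'=(1-\rho)s\rho'$. As $\rho'\iota(1-\rho)=0$, we have $s'\iota s'=0$. So $\gamma_{s'}$ is an automorphism, with inverse $\gamma_{-s'}$. It fixes $M$ and $e$, and maps $a$ to $a'=az\rho(z)^{-1}$, which is interdefinable with $z$ over $N$. Therefore
$$\RM(a/Me)=\RM(a'/Me)\ge\RM(z/N)=\RM(E)\ge\RM(a/e),$$
and $a\ind_eM$.\end{proof}

\begin{corollary}\label{criterion} A pure group or ring $G$ of finite Morley rank has the CBP with respect to $G^0/Z$. If $G^0/Z$ is almost internal to the strongly minimal sets, $G$ has the CBP.\end{corollary}
\begin{proof} Given $b$ and $c$, choose a real tuple $a$ with $c\in\dcl(a)$ and $a\ind_cb$. Then $d=\cb(b/c)=\cb(b/a)$. Choose a small $\omega$-saturated model $M$ containing $b$ with $M\ind_ba$, and let $e$ be given by Proposition \ref{coset}. Since $b\ind_ea$ and $e\in\acl(a)$, we get
$$d\in\acl(e)\subseteq\acl(M,G^0/Z).$$
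As $d\in\acl(a)$, we also have $M\ind_bd$. This proves the first assertion. For the second, note that by $\omega$-saturation the almost internality of $G^0/Z$ is witnessed over $M$.\end{proof}

\begin{remark} Together with Fact \ref{basic}(3), this shows that a pure group of finite Morley rank has the CBP if and only if $G^0/Z(G^0)$ is almost internal to the strongly minimal sets.\end{remark}

\section{Unipotent automorphisms}

In this section $k\subseteq K$ are algebraically closed fields of characteristic $p$. Algebraic groups are reduced, need not be affine, and are identified with their $K$-points. We shall repeatedly use that a group defined over $k$ has a Zariski dense set of $k$-points.

\begin{fact}\label{alg} Let $H$ be a connected algebraic group, and $H_\aff$ its largest connected affine subgroup.
\begin{enumerate}
\item \cite{ro} $H_\aff$ is normal, and $H=H_\aff\,Z(H)^\circ$.
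\item \cite[2.2]{bo} A family of irreducible constructible subsets containing $1$ generates a closed connected subgroup.
\item \cite[10.6 and 12.1]{bo} The centralizer in $H_\aff$ of a maximal torus $T$ is the direct product of $T$ and a connected unipotent group, which has finite exponent. If $H_\aff$ is nilpotent, this centralizer is $H_\aff$.
\item \cite[9.6]{bo} Let a diagonalizable group $S$ act on $H=H_\aff$. If $N$ is a closed normal $S$-invariant subgroup and $S$ acts trivially on $H/N$, then $H=C_H(S)N$.
\item \cite[3.4.7]{sp} If $H$ is commutative of exponent $p$, it is a vector group.
\end{enumerate}\end{fact}

We begin with a strong form of the absence of derivations on $K$. Call a finite sum $\sum_{i\in\mathbb Z}c_iz^{p^i}$ with $c_i\in K$ a {\em Frobenius polynomial}. Let $\mathcal E$ be the space of functions $K^2\to K$ which are finite sums
$$\sum_{j\in\mathbb Z}\alpha_j(x)\,y^{p^j}+\sum_{i\in\mathbb Z}x^{p^i}\beta_i(y),$$
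where the $\alpha_j$ and $\beta_i$ are arbitrary functions. This space is preserved by scaling either variable, and by the substitutions $y\mapsto y^{p^d}$ for $d\in\mathbb Z$.

\begin{lemma}\label{frobenius} Let $J\subset\mathbb Z$ be finite, and let $\delta_d:K\to K$ be additive for $d\in J$. If
$$f(x,y)=\sum_{d\in J}\delta_d(xy^{p^d})$$
belongs to $\mathcal E$, then every $\delta_d$ is a Frobenius polynomial.\end{lemma}
\begin{proof} Suppose first $|J|=1$. After a substitution we may assume $f(x,y)=\delta(xy)$. Choose $N$ bounding all $|i|$ and $|j|$ in an expression of $f$ as an element of $\mathcal E$. Consider $R=K\otimes_{\mathbb F_p}K$ as a $K$-algebra via the first factor. Define a $K$-linear form $\tilde\delta$ and $K$-algebra homomorphisms $\mu_i:R\to K$ by
$$\tilde\delta(c\otimes x)=c\,\delta(x)\quad\text{and}\quad\mu_i(c\otimes x)=c\,x^{p^i}.$$
Put $I=\bigcap_{|i|\le N}\ker\mu_i$. For $r=\sum_ac_a\otimes x_a$ and $r'=\sum_bc'_b\otimes y_b$ in $I$ we have
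$$\tilde\delta(rr')=\sum_j\Big(\sum_ac_a\alpha_j(x_a)\Big)\mu_j(r')+\sum_i\mu_i(r)\Big(\sum_bc'_b\beta_i(y_b)\Big)=0.$$
Now $r=r_0^p$ for $r_0=\sum_ac_a^{1/p}\otimes x_a^{1/p}$, and $r_0\in I$ since $\mu_i(r_0)^p=0$ for $|i|\le N$. So $\tilde\delta(r)=\tilde\delta(r_0\,r_0^{p-1})=0$. Thus $\tilde\delta$ vanishes on $I$ and is a linear combination of the $\mu_i$, as required.

If $|J|>1$, fix $e\in J$ and choose $t\in K$ with $t_d=t-t^{p^{d-e}}\ne0$ for all $d\in J\setminus\{e\}$. Then
$$f(tx,y)-f(x,t^{p^{-e}}y)=\sum_{d\ne e}\delta_d(t_d\,xy^{p^d})$$
lies in $\mathcal E$. By induction $\delta_d$ is a Frobenius polynomial for all $d\ne e$. As $e$ was arbitrary, we are done.\end{proof}

\begin{lemma}\label{bilinear} Let $U$, $V$ and $C$ be connected algebraic groups, with $C$ commutative. Let $B:U\times V\to C$ be a morphism which is a homomorphism in each variable, and $\delta:C\to(K,+)$ an abstract homomorphism. Suppose that
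$$\delta(B(u,v))=\sum_a\alpha_a(u)\,\ell_a(v)+\sum_b\ell'_b(u)\,\beta_b(v),$$
where the sums are finite, the $\ell_a$ and $\ell'_b$ are algebraic homomorphisms to $(K,+)$, and the $\alpha_a$ and $\beta_b$ are arbitrary functions. Then $(\delta\circ B)^{p^N}$ is a regular function for some $N$.\end{lemma}
\begin{proof} Divide each of the three groups by the closed subgroup generated by its commutators and $p$-th powers. The maps $B$, $\delta$, $\ell_a$ and $\ell'_b$ descend, and the hypothesis persists if we compose the $\alpha_a$ and $\beta_b$ with set-theoretic sections. By Fact \ref{alg}(5) we may thus assume that $U$, $V$ and $C$ are vector groups.

Since $\delta\circ B$ is biadditive, it is enough to consider its restrictions to pairs of coordinate axes. So let $U=V=K$. Then $\delta\circ B\in\mathcal E$, and $B(x,y)=\sum_{i,j}c_{ij}x^{p^i}y^{p^j}$ for some vectors $c_{ij}\in C$. Hence
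$$\delta(B(x,y))=\sum_d\delta_d(xy^{p^d}),\quad\text{where}\quad\delta_d(z)=\sum_{j-i=d}\delta(c_{ij}z^{p^i}).$$
By Lemma \ref{frobenius} the $\delta_d$ are Frobenius polynomials, and the result follows.\end{proof}

Now let $G$ be an algebraic group over $k$, and $\gamma$ an automorphism of the abstract group $G$. For the rest of the section we put
$$s(g)=g^{-1}\gamma(g).$$
We must allow $G$ to be disconnected, because a group may be connected in a reduct of $K$ without being Zariski connected. We do not assume that $\gamma$ preserves $G^\circ$.

\begin{definition} The automorphism $\gamma$ is {\em unipotent over $k$} if it fixes $G(k)$ pointwise and there are closed normal subgroups $G_0\le\cdots\le G_n=G$ defined over $k$, such that $G_0$ centralizes $G^\circ$ and $s(G_i)\subseteq G_{i-1}$ for $1\le i\le n$.\end{definition}

\begin{remark}\label{heredity} By intersecting or projecting the series, unipotence passes to closed $\gamma$-invariant subgroups defined over $k$, and to quotients by such subgroups when they are normal. If $X\le G$ is closed and defined over $k$, then $C_G(X)=C_G(X(k))$ is $\gamma$-invariant. Finally $s(G)=s(G^\circ)$, since $G=G(k)G^\circ$.\end{remark}

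\begin{proposition}\label{nilpotent} If $\gamma$ is unipotent over $k$ and $G^\circ$ is nilpotent, then $s(G)$ centralizes $G^\circ$.\end{proposition}
\begin{proof} We use induction on the nilpotency class of $H=G^\circ$, the case $H=1$ being trivial. By Remark \ref{heredity} we may assume that $G$ has no proper closed $\gamma$-invariant subgroup of finite index. Then $C_G(C_G(H))=G$, so $C_G(H)$ is the centre $Z$ of $G$. The same reasoning applies to $G/Z$. The inductive hypothesis for $G/Z$ therefore shows that $s(G)$ is contained in the second centre $Z_2$ of $G$.

Commutation $Z_2\times G\to Z$ is multiplicative in each variable, and $[Z_2,G']=1$. By Fact \ref{alg}(1) and (3) the group $G/Z$ has finite exponent, and hence so does $[Z_2,G]$. Expanding $\gamma([u,v])=[u\,s(u),v\,s(v)]$ gives
\begin{equation}\label{leibniz}s([u,v])=[s(u),v]\,[u,s(v)]\,[s(u),s(v)]\in Z.\end{equation}
Thus $s$ restricts to a homomorphism $H'\to Z$. Taking $u\in H'$ in (\ref{leibniz}), we see that it is trivial on $[H',H]$.

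Let $W_{ij}$ be the group generated by all $[s(u),v]$ and $[u,s(v)]$ with $u\in G_i^\circ$ and $v\in G_j^\circ$. By Fact \ref{alg}(2) it is a closed connected subgroup of $Z$. We have to show that $W_{nn}=1$. Suppose otherwise, and choose $i+j$ minimal with $W=W_{ij}\ne1$. As $G_0\le Z$ and $s(Z)\subseteq Z$, we have $i,j\ge1$. Put $U=G_i^\circ$ and $V=G_j^\circ$.

\begin{claim} The elements $[s(u),s(v)]$ with $u\in U$ and $v\in V$ generate a finite group $F$.\end{claim}
\noindent{\em Proof of Claim.} By minimality, $s(V)$ centralizes $G_{i-1}^\circ$ and $s(U)$ centralizes $G_{j-1}^\circ$. So $[s(u),s(v)]$ only depends on the classes of $s(u)$ in $G_{i-1}/G_{i-1}^\circ$ and of $s(v)$ in $G_{j-1}/G_{j-1}^\circ$. It thus takes finitely many values, all central of finite order.\hfill$\square$\smallskip

The commutative group $WF/F$ is non-trivial, connected and of finite exponent, hence unipotent. So there is an algebraic homomorphism $\chi:WF\to(K,+)$ which vanishes on $F$ but not on $W$. Put $C=[U,V][H',H]/[H',H]$, and let $B:U\times V\to C$ be induced by commutation. By (\ref{leibniz}), the map $\chi\circ s$ induces a homomorphism $\delta:C\to(K,+)$ with
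\begin{equation}\label{linear}\delta(B(u,v))=\chi([s(u),v])+\chi([u,s(v)]).\end{equation}

The set $Y=\{y\in Z_2:[y,V]\subseteq W\}$ is closed and contains $s(U)$. The function $\chi([y,v])$ is regular on $Y\times V$, and so is a finite sum of products of a function of $y$ and a function of $v$. Hence the algebraic homomorphisms $v\mapsto\chi([s(u),v])$, for $u\in U$, span a finite-dimensional space. The same holds with $U$ and $V$ exchanged, so Lemma \ref{bilinear} applies to (\ref{linear}).

Thus some power of $\delta\circ B$ is regular. It vanishes on $U(k)\times V(k)$, whence $\delta\circ B=0$. Now (\ref{linear}) yields $\chi([s(u),v])=0$ for $u\in U$ and $v\in V(k)$, and by density for all $v\in V$. Symmetrically $\chi([u,s(v)])=0$. So $\chi$ vanishes on $W$, a contradiction.\end{proof}

To pass to arbitrary groups we use the characteristic once more: a maximal torus can be recovered from its centralizer by taking powers.

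\begin{theorem}\label{unipotent} If $\gamma$ is unipotent over $k$, then $s(G)$ centralizes $G^\circ$.\end{theorem}
\begin{proof} Put $H=G^\circ$, and let $T$ be a maximal torus of $H_\aff$ defined over $k$. The group $S=C_G(T)$ is $\gamma$-invariant. By Fact \ref{alg}(1) and (3),
$$S^\circ=C_{H_\aff}(T)\,Z(H)^\circ$$
is nilpotent, and for some $m>0$ all $m$-th powers of elements of $S$ lie in $TZ(H)$. As $T$ is divisible, $\gamma(T)\le TZ(H)$.

\begin{claim} $s(T)\subseteq Z(H)$.\end{claim}
\noindent{\em Proof of Claim.} For $t\in T$ write $s(t)=t'z$ with $t'\in T$ and $z\in Z(H)$. Put $H_i=(G_i\cap H_\aff)^\circ$. For $i\ge1$ and $h\in H_i$ we have, modulo $G_{i-1}$,
$$h^t\equiv\gamma(h^t)=\gamma(h)^{\gamma(t)}\equiv(h^t)^{t'}.$$
So the irreducible set $\{[h,t']:h\in H_i\}$ lies in $G_{i-1}\cap H_\aff$. As it contains $1$, it lies in $H_{i-1}$. Thus the diagonalizable group $\overline{\langle t'\rangle}$ acts trivially on every $H_i/H_{i-1}$, and it also centralizes $H_0$. By Fact \ref{alg}(4) and induction it centralizes $H_n=H_\aff$. Hence $t'\in Z(H)$.\hfill$\square$\smallskip

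It follows that $\gamma$ fixes $[t,h]$ for all $t\in T$ and $h\in H(k)$. By Fact \ref{alg}(2) these elements generate a closed subgroup $P$. By density $P$ contains $[t,h]$ for all $h\in H$. So $P=[T,H]$ is a normal subgroup of $H$, contained in $H_\aff$ and fixed pointwise by $\gamma$. As $T$ acts trivially on $H_\aff/P$, Fact \ref{alg}(1) and (4) give $H=PS^\circ$. Hence $s(G)=s(H)=s(S^\circ)$.

Let $c\in S^\circ$. By Proposition \ref{nilpotent} applied to $S$, the element $s(c)$ centralizes $S^\circ$. For $x\in P$ we have $x^c=\gamma(x^c)=(x^c)^{s(c)}$, so $s(c)$ also centralizes $P$. Therefore it centralizes $H$.\end{proof}

\section{Groups and rings in positive characteristic}

From now on $\M$ is interpretable, possibly with parameters, in a large algebraically closed field of characteristic $p$, and $\Sigma$ is the family of infinite fields definable in $\M$. Internality and connectedness of definable groups refer to $\M$.

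\begin{fact}\label{acf} Let $K$ be an algebraically closed field.
\begin{enumerate}
\item \cite[Theorem 4.13]{po87} A group interpretable in $K$ is definably isomorphic to an algebraic group over $K$.
\item \cite{po88} An infinite field interpretable in $K$ is definably isomorphic to $K$.
\item {\rm(Castle, Hasson and Ye \cite{chy})} A non locally modular strongly minimal structure interpretable in $K$ interprets an infinite field.
\end{enumerate}\end{fact}

By (2) the members of $\Sigma$ are strongly minimal. By (3) every non locally modular strongly minimal set of $\M$ is non-orthogonal to one of them, and so is almost $\Sigma$-internal.

\begin{theorem}\label{internal} If $G$ is a connected group definable in $\M$, then $G/Z(G)$ and $G'$ are $\Sigma$-internal.\end{theorem}
\begin{proof} By Fact \ref{basic}(3), the group $G/Z(G)$ is $\Sigma$-analysable. By Fact \ref{basic}(2) there are definable normal subgroups $Z(G)=G_0\le\cdots\le G_n=G$, fields $F_1,\ldots,F_r\in\Sigma$ and a finite set $B$ such that
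$$G_i/G_{i-1}\subseteq\dcl(B,F_1,\ldots,F_r)\quad\text{for }1\le i\le n.$$
Let $K$ be the field in which $\M$ is interpreted, and identify $G$ with an algebraic group over $K$. Choose a small algebraically closed subfield $k$ over which the interpretation, this identification and all the data above are defined. The $k$-points of $\M$ form an elementary substructure $M$, and the $M$-points of $G$ are $G(k)$.

The centralizer $C_G(C_G(G^\circ))$ is definable in $\M$ by the chain condition on centralizers. It has finite index, and so equals $G$. Thus $C_G(G^\circ)=Z(G)$.

Now let $\gamma$ be an automorphism of $\M$ fixing $M,F_1,\ldots,F_r$ pointwise. Its restriction to $G$ is unipotent over $k$. By Theorem \ref{unipotent} it acts trivially on $G/Z(G)$. Hence $G/Z(G)\subseteq\dcl(M,F_1,\ldots,F_r)$ by Fact \ref{basic}(1), and by compactness finitely many parameters from $M$ suffice.

Finally, every element of $G'$ is a product of boundedly many commutators. So $G'$ is a definable image of a power of $G/Z(G)$.\end{proof}

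\begin{corollary}\label{rings} If $R$ is a ring definable in $\M$ whose additive group is connected, then $R/\ann(R)$ is $\Sigma$-internal.\end{corollary}
\begin{proof} Define a connected group on $R^3$ by
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Its centre consists of the triples with $xR=Ry=0$. So $x\mapsto(x,x,0)$ embeds $R/\ann(R)$ into its central quotient.\end{proof}

\begin{theorem}\label{cbp} Every group, and every ring, interpretable in an algebraically closed field of characteristic $p$ has the CBP in the pure language of groups, respectively of rings.\end{theorem}
\begin{proof} Take for $\M$ a saturated model $G$ of the theory of the pure group or ring. By Theorem \ref{internal}, or by Corollary \ref{rings} and (\ref{embed}), the quotient $G^0/Z$ is $\Sigma$-internal. Now apply Corollary \ref{criterion}.\end{proof}

\begin{remark} The CBP implies that a stationary type in a definable group with finite stabilizer is almost internal to the strongly minimal sets (\cite{pz}, see also \cite[Fact 1.3]{hpp}). So this form of the Socle Lemma, proved in \cite{pw} for rigid groups, holds in all pure algebraic groups of positive characteristic.\end{remark}

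\section{The Isomorphism Theorem}

Let $X$ be an algebraic group over $K$ and $\sigma:K\to L$ a field isomorphism. We write ${}^\sigma\!X$ for the transported group over $L$, and also denote by $\sigma$ the induced map $X(K)\to{}^\sigma\!X(L)$. Over algebraically closed fields, the result of Borel and Tits \cite{bt} reads as follows.

\begin{IT} Let $G$ and $H$ be simple algebraic groups over algebraically closed fields $K$ and $L$. Every abstract isomorphism $G(K)\to H(L)$ is of the form $\theta\circ\sigma$, for a field isomorphism $\sigma:K\to L$ and a bijective morphism $\theta:{}^\sigma G\to H$.\end{IT}

For a product of groups each factor may come with its own field isomorphism, so we first separate the fields. A group $X$ is the {\em almost direct product} of normal subgroups $X_1,\ldots,X_r$ if they commute pairwise, generate $X$, and each meets the product of the others in a finite group.

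\begin{lemma}\label{factors} Let $M\prec\M$ be small, and let $X$ be a connected $M$-definable $\Sigma$-internal group. Then $X$ is an almost direct product of connected $M$-definable subgroups $X_1,\ldots,X_r$. For each $i$ there is an $M$-definable field $F_i\in\Sigma$ and an $M$-definable surjection from a subset of a power of $F_i$ onto $X_i$.\end{lemma}
\begin{proof} Internality is witnessed by a definable surjection, so by elementarity we can find the witnesses over $M$. Thus $X\subseteq\dcl(M,F_1,\ldots,F_r)$ for some $M$-definable fields $F_i$. Choose $r$ minimal. Then the $F_i$ are infinite.

They are also pairwise orthogonal. Indeed, if $F_j$ is non-orthogonal to $F_i$, then by Fact \ref{basic}(2) there is a finite additive subgroup $N$ such that $F_j/N$ is $F_i$-internal. Choose $c\in F_j^\times$ with $N\cap cN=0$. Then $x\mapsto(x+N,\,c^{-1}x+N)$ is injective, so $F_j$ is $F_i$-internal. By elementarity $F_j\subseteq\dcl(M,F_i)$, and minimality forces $i=j$.

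Let $X_i$ be generated by all indecomposable $F_i$-internal definable subsets of $X$ containing $1$. By Zilber's Indecomposability Theorem, $X_i$ is definable, connected and $F_i$-internal, and every $F_i$-internal definable subset of $X$ lies in finitely many cosets of $X_i$. By invariance $X_i$ is normal and $M$-definable, and by elementarity the required surjection exists over $M$. By orthogonality $X_i$ meets the product of the other $X_j$ in a finite group. In particular, for $i\ne j$ the connected group $[X_i,X_j]$ is trivial.

It remains to see that $Y=X_1\cdots X_r$ equals $X$. Write $g\in X$ as $f(c_1,\ldots,c_r)$, where $f$ is $M$-definable and $c_i$ is a tuple from $F_i$. If we let only the $i$-th argument vary, we obtain an $F_i$-internal set, whose image in $X/Y$ is finite. So $gY\in\acl(M,c_j:j\ne i)$ for every $i$. The tuples $c_i$ are independent over $M$ by orthogonality, whence $gY\in\acl(M)$. Thus $X/Y$ is finite, and hence trivial.\end{proof}

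The passage from internality to isomorphisms is Poizat's argument from \cite{po88}.

\begin{theorem}\label{iso} Let $G$ be a connected algebraic group over an algebraically closed field $K$ of characteristic $p$, and let $X$ be either $G'$ or $G/Z(G)$. Then $X$ is an almost direct product of closed connected subgroups $X_1,\ldots,X_r$ with the following property.

Let $H$ be a connected algebraic group over an algebraically closed field $L$, and let $Y$ be $H'$ or $H/Z(H)$, respectively. For every abstract isomorphism $\varphi:G(K)\to H(L)$ there are field isomorphisms $\sigma_i:K\to L$ and injective morphisms of algebraic groups $\theta_i:{}^{\sigma_i}\!X_i\to Y$, such that $\varphi$ induces $\theta_i\circ\sigma_i$ on $X_i(K)$ for all $i$.\end{theorem}
\begin{proof} Let $M$ be the pure group $G(K)$, and $\M$ the pure group of points of $G$ in a large algebraically closed extension of $K$. Then $M\prec\M$, and $X$ is connected, $\emptyset$-definable and, by Theorem \ref{internal}, $\Sigma$-internal. Take $X_i$ and $F_i$ as in Lemma \ref{factors}. From now on we work with their $M$-points, and fix $i$.

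Let $f$ be a surjection from a subset of $F_i^m$ onto $X_i$, definable in $M$. By Fact \ref{acf}(2) there is a field isomorphism $u:K\to F_i$ definable in $K$. So $g=f\circ u$ is a surjection from a constructible set $Q\subseteq K^m$ onto $X_i$, definable in $K$. The subgroup $X_i$ is constructible, and hence closed. Moreover $u(g^{-1}(X_i^\circ))$ is definable in the field $F_i$, so $X_i^\circ$ is definable in $M$. As $X_i$ is connected in $M$, it is Zariski connected.

Now $\varphi$ transports $F_i$ and $f$ to a field $F'$ and a map $f'$ definable in the pure group $H(L)$. Let $v:L\to F'$ be a field isomorphism definable in $L$, and put
$$g'=f'\circ v\quad\text{and}\quad\sigma=v^{-1}\circ\varphi\circ u.$$
Then $\sigma:K\to L$ is a field isomorphism, and $\varphi\circ g=g'\circ\sigma$ on $Q$. The graph of the injective homomorphism $\theta=\varphi\circ\sigma^{-1}:{}^\sigma\!X_i(L)\to Y(L)$ is therefore
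$$\{({}^\sigma\!g(q),\,g'(q)):q\in\sigma(Q)\},$$
which is definable in $L$. A definable homomorphism of algebraic groups becomes a morphism after composition with a sufficiently high power $\Fr^N$ of the Frobenius. So we can take $\theta_i=\theta\circ\Fr^N$ and $\sigma_i=\Fr^{-N}\circ\sigma$.\end{proof}

\begin{corollary} In the situation of Theorem \ref{iso}, suppose that $G(K)$ is non-trivial, and either perfect or centreless. If $G$ is not an almost direct product of two non-trivial closed connected subgroups, then $\varphi=\theta\circ\sigma$ for a field isomorphism $\sigma$ and a bijective morphism $\theta:{}^\sigma G\to H$.\end{corollary}
\begin{proof} We can take $X=G$, and only one factor is non-trivial.\end{proof}

\begin{corollary} Let $G$ and $H$ be connected algebraic groups over $\overline{\mathbb F}_p$ whose groups of points are centreless. These are abstractly isomorphic if and only if there is a bijective morphism of algebraic groups $G\to H$.\end{corollary}
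\begin{proof} Given an abstract isomorphism, apply Theorem \ref{iso} with $X=G$. Finite normal subgroups of $G$ are central, hence trivial, so the product map $\mu:\prod_iX_i\to G$ is bijective. Choose $N$ such that all $X_i$ are defined over $\mathbb F_{p^N}$ and $\Fr^N\circ\mu^{-1}:G\to\prod_iX_i$ is a morphism. On $\mathbb F_{p^N}$ each $\sigma_i$ agrees with some $\Fr^{n_i}$, where $n_i\ge0$. So $\Fr^{n_i}$ is a bijective morphism $X_i\to{}^{\sigma_i}\!X_i$, and the maps $\theta_i\circ\Fr^{n_i}$ combine to a bijective morphism $\prod_iX_i\to H$. The converse is clear.\end{proof}

\begin{remark} Two isomorphisms which induce the same map on $G/Z(G)$ differ by a central automorphism, so Theorem \ref{iso} determines $\varphi$ up to such an automorphism. This ambiguity cannot be removed: in the Heisenberg group, $(x,y,z)\mapsto(x,y,z+s(x))$ is an automorphism for every additive map $s:K\to K$. Nor can the hypothesis on the characteristic be dropped. A non-zero derivation $\partial$ of $\mathbb C$ yields the ring automorphism $a+b\varepsilon\mapsto a+(b+\partial a)\varepsilon$, and hence a non-standard automorphism of $\mathrm{SL}_2(\mathbb C[\varepsilon])$.\end{remark}

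\section{Final remarks}

Theorem \ref{internal} allows arbitrary additional structure on the group, provided it is interpretable in the field. Theorem \ref{cbp} does not, because Lemma \ref{central} needs all the maps $\gamma_s$ to respect the structure. We do not know whether a type with finite stabilizer is almost internal to the strongly minimal sets in every group definable in a structure interpretable in $\mathrm{ACF}_p$. Already for vector groups this leads to equations $\sum_i\lambda_i(w)\,\delta_i(g_i(w))=0$ in unknown additive maps $\delta_i$, where $\lambda_i$ and $g_i$ are rational functions on a curve. Lemma \ref{frobenius} says nothing about these when the genus is large.

One may also ask for a version of Theorem \ref{iso} for homomorphisms, or over an infinite perfect field. The proof of Lemma \ref{frobenius} works over any such field. What we lack there is a substitute for Section 4, where both the finiteness of Morley rank and the trichotomy are used to produce the fields.

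\begin{thebibliography}{99}
\bibitem{bj} T. Blossier and L. Jimenez, {\em CM-trivial structures without the canonical base property}, Model Theory 1 (2022), 31--54.
\bibitem{bo} A. Borel, {\em Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{bt} A. Borel and J. Tits, {\em Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973), 499--571.
\bibitem{chy} B. Castle, A. Hasson and J. Ye, {\em Zilber's trichotomy in Hausdorff geometric structures}, arXiv:2405.02209.
\bibitem{zoe} Z. Chatzidakis, {\em A note on canonical bases and one-based types in supersimple theories}, Confluentes Math. 4 (2012); arXiv:1201.0134.
\bibitem{ch} Z. Chatzidakis and E. Hrushovski, {\em Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.
\bibitem{fr} O. Fr\'econ, {\em Algebraic groups up to abstract isomorphy}, preprint.
\bibitem{gi} J. A. Gibbs, {\em Automorphisms of certain unipotent groups}, J. Algebra 14 (1970), 203--228.
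\bibitem{hpp} E. Hrushovski, D. Palac\'\i n and A. Pillay, {\em On the canonical base property}, Selecta Math. 19 (2013), 865--877.
\bibitem{kp} P. Kowalski and A. Pillay, {\em Quantifier elimination for algebraic $D$-groups}, Trans. Amer. Math. Soc. 358 (2006), 167--181.
\bibitem{lp} M. Loesch and D. Palac\'\i n, {\em Rings of finite Morley rank without the canonical base property}, arXiv:2306.09167.
\bibitem{mp} R. Moosa and A. Pillay, {\em On canonical bases and internality criteria}, Illinois J. Math. 52 (2008), 901--917.
\bibitem{pw} D. Palac\'\i n and F. O. Wagner, {\em Rigidity, internality and analysability}, arXiv preprint, November 2012.
\bibitem{pz} A. Pillay and M. Ziegler, {\em Jet spaces of varieties over differential and difference fields}, Selecta Math. 9 (2003), 579--599.
\bibitem{po88} B. Poizat, {\em MM. Borel, Tits, Zil'ber et le G\'en\'eral Nonsense}, J. Symbolic Logic 53 (1988), 124--131.
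\bibitem{po87} B. Poizat, {\em Stable groups}, Amer. Math. Soc., 2001.
\bibitem{pr} M. Prest, {\em Model theory and modules}, Cambridge University Press, 1988.
\bibitem{ro} M. Rosenlicht, {\em Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.
\bibitem{se} G. M. Seitz, {\em Abstract homomorphisms of algebraic groups}, J. London Math. Soc. 56 (1997), 104--124.
\bibitem{sp} T. A. Springer, {\em Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.
\end{thebibliography}
\end{document}
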